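\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{A Penalty Proof of the Mean Field Limit\\ for Optimization in Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gast and Gaujal proved that the optimal reward of a Markov decision process
with $N$ particles in a shared environment converges almost surely to that of
a deterministic control problem, and that the optimal actions of this problem
are asymptotically optimal for the particles. We give a short proof under the
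same assumptions. It combines one variance computation with one compactness
inequality. It uses no dynamic programming, no coupling, no propagation of
errors in time and no earlier limit theorem.

The same argument handles the discounted reward and the optimal feedback
policy of the limit. With Lipschitz data, we also recover the speed of
convergence $1/\sqrt N$ without a central limit theorem.
\end{abstract}

\noindent\textbf{Keywords:} Markov decision processes, mean field, particle
systems, penalty method.

\section{Introduction}

This paper is about the centralized control of a large population, and about
why the population may be replaced by a deterministic system when one
optimizes.

Take $N$ particles with finitely many states. At each step a controller
chooses an action, and the particles jump independently with probabilities
set by this action and by a shared environment. The environment is then
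updated from the new proportions of particles in each state. The main theorem
of Gast and Gaujal \cite[Theorem~3]{GG09} states that, when the data are
continuous and the action set is compact, the best expected reward converges
to the best reward of the mean field system. It also states that a fixed
sequence of actions achieves this limit.

The proof in \cite{GG09} starts from the limit theorem of \cite{LMM} for
systems without control. It then runs two backward inductions on the Bellman
equation: one constructs optimal policies for each $N$, and the other passes
to the limit along subsequences of optimal actions. Several other methods
have since been developed, for different or more general models. In
\cite{GGL}, where the limit is in continuous time, the random actions of a
policy are fed to the limit system, and the two trajectories are compared
under Lipschitz assumptions. As we recall it, the journal version \cite{GG11}
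of \cite{GG09} makes this comparison in discrete time. In \cite{MP}, the
Bellman operators of the two problems are compared; see also \cite{MeP}.
Other proofs propagate an estimate on laws forward in time \cite{CTSK,BK}, or
extract convergent subsequences one time step after another \cite{Ba}. In
each case, a one-step law of large numbers has to be carried through the
horizon, by a stability estimate, by value functions or by repeated
extraction.

Here we keep the one-step estimate and remove the need to carry it. The limit
problem consists in maximizing a continuous reward $R$ on a compact space of
paths, under a constraint $D=0$, where $D$ is the sum of the squared
violations of the limit dynamics. If $v^*$ is the maximum, compactness gives
\[
  R\le v^*+\eps+\lambda D\qquad\text{on all paths,}
\]
for some $\lambda$ depending on $\eps$. Under any policy, the path of the $N$
particles has $\E D\le T/N$ up to the initial error, $T$ being the horizon.
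Taking expectations bounds the rewards of all policies at once. The same
inequality with the sign of $R-v^*$ reversed, on the paths that use the
optimal actions, gives the lower bound.

The inequality itself is classical. It underlies the quadratic penalty method
\cite{Co} and Korovkin's version \cite{Ko} of Bernstein's proof \cite{Be} of
the Weierstrass theorem. The principle that limits of controlled paths are
admissible for the limit problem is also well known from weak convergence
proofs such as \cite{La}. Our contribution is to observe that this
inequality, applied on the space of paths, proves the whole theorem. We have
not seen this argument elsewhere.

Section~\ref{sec:finite} contains the proof. Sections~\ref{sec:speed}
and~\ref{sec:discount} derive the other convergence results of \cite{GG09} on
the optimal reward.

\section{Notations and definitions}

We use the model of \cite{GG09}. Particle $n\in\{1,\dots,N\}$ is in state
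$I_n(t)\in\{1,\dots,S\}$ at time $t$. Let $\PP\subset\R^S$ be the simplex of
probability row vectors, with vertices $e_1,\dots,e_S$, and let $\PP_N$ be
the set of its points whose coordinates are multiples of $1/N$. The
population is described by
\[
  M^N_t=\frac1N\sum_{n=1}^N e_{I_n(t)}\in\PP_N ,
\]
and the environment by a vector $C^N_t\in\R^d$. The state of the system is
$X^N_t=(M^N_t,C^N_t)$. A generic state is written $x=(m,c)$, and $|\cdot|$ is
the Euclidean norm.

\subsection{Actions and policies}

At time $t$ the controller picks an action $A_t$ in a set $\A$. A particle in
state $i$ then jumps to $j$ with probability $K_{ij}(A_t,C^N_t)$, and the
environment becomes
\begin{equation}\label{eq:env}
  C^N_{t+1}=g(C^N_t,M^N_{t+1},A_t).
\end{equation}
A policy $\Pi$ is any measurable rule, possibly randomized, that selects
$A_t$ from the history up to time $t$. A fixed sequence $a=(a_0,a_1,\dots)$
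of actions is a particular policy. All the results remain true, with the same
proofs, if only deterministic Markov policies are allowed.

\subsection{Reward functions}

For a horizon $T\ge1$ and an initial state $x\in\PP_N\times\R^d$, set
\[
  V^N_\Pi(x)=\E_\Pi\Big[\sum_{t=0}^T r_t(X^N_t)\,\Big|\,X^N_0=x\Big],
  \qquad V^{*N}(x)=\sup_\Pi V^N_\Pi(x).
\]
One may take $r_0=0$ to start the sum at time $1$. These are deterministic
functions of $x$. The almost sure statements below concern their values at
the random initial state $X^N_0$.

\subsection{Summary of the assumptions}

\begin{itemize}
\item[(A1)] \textbf{Independent jumps.} Given the history up to time $t$ and
  the action $A_t$, the particles jump independently according to the
  stochastic matrix $K(A_t,C^N_t)$.
\item[(A2)] \textbf{Compactness.} $\A$ is a nonempty compact metric space.
\item[(A3)] \textbf{Continuity.} The maps $K$ on $\A\times\R^d$, $g$ on
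  $\R^d\times\PP\times\A$ and $r_t$ on $\PP\times\R^d$ are continuous.
\item[(A4)] \textbf{Initial state.} $X^N_0$ converges almost surely to a
  deterministic state $\bar x=(\bar m,\bar c)$.
\end{itemize}
In \cite{GG09}, (A4) also includes a uniform bound on $C^N_0$, which we do
not need.

\section{Convergence results and optimal policy}

The mean field system replaces the next population by its mean. Under action
$a$, it moves from $(m,c)$ to
\[
  \Phi_a(m,c)=\big(m',\,g(c,m',a)\big),\qquad\text{where } m'=mK(a,c).
\]

\subsection{Finite horizon model}\label{sec:finite}

For $a\in\A^T$, let $v_a=\sum_{t=0}^T r_t(y_t)$, where $y_0=\bar x$ and
$y_{t+1}=\Phi_{a_t}(y_t)$. This is a continuous function of $a$ on a compact
set. Let $v^*$ be its maximum and let $a^*$ be any maximizer.

Let $B$ be the closed unit ball of $\R^d$ centered at $\bar c$. A \emph{path}
is any point
\[
  z=(c_0;\;m_0,\dots,m_T;\;a_0,\dots,a_{T-1})
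  \quad\text{of the compact space}\quad
  \Z=B\times\PP^{T+1}\times\A^T .
\]
No relation is imposed between its coordinates. Its later environments are
\emph{defined} by $c_{t+1}=g(c_t,m_{t+1},a_t)$, and its states are
$x_t=(m_t,c_t)$. Its reward and its \emph{defect} are
\[
  R(z)=\sum_{t=0}^T r_t(x_t),\qquad
  D(z)=|x_0-\bar x|^2+\sum_{t=0}^{T-1}\big|m_{t+1}-m_tK(a_t,c_t)\big|^2 .
\]
Both are continuous on $\Z$ by (A3). A path has zero defect exactly when
$x_0=\bar x$ and $x_{t+1}=\Phi_{a_t}(x_t)$ for all $t<T$. Hence
\begin{equation}\label{eq:zero}
  D(z)=0\quad\Longrightarrow\quad R(z)=v_a\le v^*,
  \quad\text{with equality if } a=a^*.
\end{equation}

Started from $x\in\PP_N\times B$, the particle system draws a random path
\[
  Z^N=(C^N_0;\;M^N_0,\dots,M^N_T;\;A_0,\dots,A_{T-1})\in\Z .
\]
By \eqref{eq:env}, the states of this path are the $X^N_t$, so that
$V^N_\Pi(x)=\E_\Pi R(Z^N)$.

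\begin{lem}[Mean defect]\label{lem:defect}
  For every policy $\Pi$ and every initial state $x\in\PP_N\times B$,
  \[
    \E_\Pi D(Z^N)\le\Delta_N(x):=|x-\bar x|^2+T/N .
  \]
\end{lem}

\begin{proof}
  Condition on the history up to time $t$ and on $A_t$. By (A1), $M^N_{t+1}$
  is the average of the $N$ independent unit vectors $e_{I_n(t+1)}$, and its
  mean is $M^N_tK(A_t,C^N_t)$. Variances add, and a unit vector has total
  variance at most $1$. Thus
  \begin{equation}\label{eq:var}
    \E_\Pi\big|M^N_{t+1}-M^N_tK(A_t,C^N_t)\big|^2\le 1/N .
  \end{equation}
  Now sum over $t<T$.
\end{proof}

\begin{lem}[Penalty inequality]\label{lem:penalty}
  Let $F$ and $D\ge0$ be continuous real functions on a compact space, with
  $F\le0$ wherever $D=0$. For each $\eps>0$, we have $F\le\eps+\lambda D$
  everywhere as soon as $\lambda$ is large enough.
\end{lem}

\begin{proof}
  The open sets $\{F<\eps+\lambda D\}$ increase with $\lambda$. They cover
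  the space: a point with $D=0$ lies in all of them, and a point with $D>0$
  lies in those with large $\lambda$. By compactness, one of them is the
  whole space.
\end{proof}

\begin{theorem}[Limit of the optimal reward; Theorem 3 of \cite{GG09}]
  \label{th:main}
  Assume (A1)--(A4). Almost surely,
  \[
    \lim_{N\to\infty}V^{*N}(X^N_0)=\lim_{N\to\infty}V^N_{a^*}(X^N_0)=v^* .
  \]
\end{theorem}

So a controller who observes the whole system does no better, in the limit,
than one who plays $a^*$ blindly.

\begin{proof}
  Fix $\eps>0$ and let $\Z^*=\{z\in\Z: a=a^*\}$, a compact set. By
  \eqref{eq:zero}, Lemma~\ref{lem:penalty} applies to $R-v^*$ on $\Z$ and to
  $v^*-R$ on $\Z^*$. So there is $\lambda>0$ such that
  \begin{equation}\label{eq:paths}
    R\le v^*+\eps+\lambda D\ \text{ on }\Z,\qquad
    R\ge v^*-\eps-\lambda D\ \text{ on }\Z^* .
  \end{equation}
  The path $Z^N$ lies in $\Z$ under every policy, and in $\Z^*$ under $a^*$.
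  Take expectations and use Lemma~\ref{lem:defect}. For all $N$ and all
  $x\in\PP_N\times B$,
  \begin{equation}\label{eq:sandwich}
    v^*-\eps-\lambda\Delta_N(x)\;\le\;V^N_{a^*}(x)\;\le\;V^{*N}(x)
    \;\le\;v^*+\eps+\lambda\Delta_N(x).
  \end{equation}
  On the almost sure event where $X^N_0\to\bar x$, we have $C^N_0\in B$ for
  large $N$, and $\Delta_N(X^N_0)\to0$. Let $N\to\infty$, then $\eps\to0$.
\end{proof}

This completes the proof of the main theorem. Nothing changes if $K$ and $g$
depend on time, or if the rewards depend continuously on the actions.

The two lemmas also give information on policies. Let $v^*_t(x)$ be the best
reward of the mean field system from time $t$ to time $T$, starting from $x$.
It is continuous in $x$, as the maximum over a compact set of a jointly
continuous function. We have $v^*_0(\bar x)=v^*$, $v^*_T=r_T$ and, by
separating the first action,
\[
  v^*_t(x)=r_t(x)+\max_{a\in\A}v^*_{t+1}(\Phi_a(x)).
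\]
Let $\Pi^*$ be a feedback policy that always plays a maximizer in this
formula. It may be discontinuous. Part (i) below is stated in \cite{GG09}
without a proof.

\begin{coro}[Optimal policies]\label{cor:policies}
  Assume (A1)--(A4).
  \begin{itemize}
  \item[(i)] Almost surely, $V^N_{\Pi^*}(X^N_0)\to v^*$.
  \item[(ii)] Let $\mathcal O=\{D=0,\,R=v^*\}\subset\Z$ be the set of optimal
    mean field paths. Let the $N$-particle system start from $x^N\to\bar x$
    and follow a policy $\Pi^N$ such that $V^N_{\Pi^N}(x^N)\to v^*$, for
    instance an optimal one. Then $\E\,\mathrm{dist}(Z^N,\mathcal O)\to0$.
  \end{itemize}
\end{coro}

\begin{proof}
  (i) Under $\Pi^*$, the path $Z^N$ lies in the closed set of paths such that
  \[
    v^*_t(x_t)=r_t(x_t)+v^*_{t+1}(\Phi_{a_t}(x_t))\qquad\text{for all }t<T.
  \]
  If moreover $D(z)=0$, these equalities telescope to $R(z)=v^*$. So this set
  can replace $\Z^*$ in the proof of Theorem~\ref{th:main}.

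  (ii) By \eqref{eq:paths} and Lemma~\ref{lem:defect},
  $\E(R(Z^N)-v^*)^+\to0$. Since $\E R(Z^N)\to v^*$, it follows that
  $\E|R(Z^N)-v^*|\to0$. Apply Lemma~\ref{lem:penalty} to
  $F=\mathrm{dist}(\cdot,\mathcal O)$ with the penalty $D+|R-v^*|$, whose
  zero set is $\mathcal O$, and take expectations.
\end{proof}

\subsection{Speed of convergence}\label{sec:speed}

For a rate, we add the following assumptions.
\begin{itemize}
\item[(A4-bis)] \textbf{Initial fluctuations.} $\sqrt N(X^N_0-\bar x)$
  converges in law to a Gaussian vector $G_0$.
\item[(A5$'$)] \textbf{Lipschitz data.} On bounded sets, $K$, $g$ and the
  $r_t$ are Lipschitz in $(m,c)$, uniformly in the action.
\end{itemize}
Each of the hypotheses (A5) (continuous differentiability) and (A5-ter)
(local Lipschitz continuity) of \cite{GG09} implies (A5$'$).

\begin{theorem}[Error bounds; Theorems 4 and 10 of \cite{GG09}]\label{th:rate}
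  Assume (A1)--(A4) and (A5$\,'$). There is $L>0$ such that, for all $N$ and
  all $x\in\PP_N\times B$,
  \begin{equation}\label{eq:rate}
    v^*-L\sqrt{\Delta_N(x)}\;\le\;V^N_{a^*}(x)\;\le\;V^{*N}(x)
    \;\le\;v^*+L\sqrt{\Delta_N(x)} .
  \end{equation}
  If (A4-bis) also holds, then with $\beta=L\sqrt{S+d}$ and
  $\gamma=L\sqrt T$, for all real $u$,
  \begin{align*}
    \limsup_{N\to\infty}\Prob\big(\sqrt N\,|V^{*N}(X^N_0)-v^*|\ge u\big)
    &\le\Prob\big(\beta\|G_0\|_\infty+\gamma\ge u\big),\\
    \limsup_{N\to\infty}\Prob\big(\sqrt N\,|V^{*N}(X^N_0)-V^N_{a^*}(X^N_0)|\ge u\big)
    &\le\Prob\big(2\beta\|G_0\|_\infty+2\gamma\ge u\big).
  \end{align*}
\end{theorem}

The proof replaces $\eps+\lambda D$ by $L\sqrt D$ in \eqref{eq:paths}. For
this step only, we compare a path with the mean field trajectory driven by
the same actions. This idea is taken from \cite{GGL}; see also \cite{GG11}.

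\begin{proof}
  Since $\Z$ is compact, the states of all paths lie in $\PP\times B'$ for
  some closed ball $B'$. Let $H_a(m,c)=(m,g(c,m,a))$, and let $\Lambda\ge1$
  be a common Lipschitz constant on $\PP\times B'$ for all the maps $H_a$,
  $\Phi_a$ and $r_t$. Fix a path $z$. Since
  $x_{t+1}=H_{a_t}(m_{t+1},c_t)$ and
  $\Phi_{a_t}(x_t)=H_{a_t}(m_tK(a_t,c_t),c_t)$, we have
  $|x_{t+1}-\Phi_{a_t}(x_t)|\le\Lambda\sqrt{D(z)}$.

  Let $y_0=\bar x$ and $y_{t+1}=\Phi_{a_t}(y_t)$. These are the states of a
  path, so they lie in $\PP\times B'$, and
  \[
    |x_0-y_0|\le\sqrt{D(z)},\qquad
    |x_{t+1}-y_{t+1}|\le\Lambda\sqrt{D(z)}+\Lambda|x_t-y_t| .
  \]
  Hence $|x_t-y_t|\le(2\Lambda)^t\sqrt{D(z)}$, and
  $|R(z)-v_a|\le L\sqrt{D(z)}$ with $L=\Lambda\sum_{t=0}^T(2\Lambda)^t$.
  Therefore $R\le v^*+L\sqrt D$ on $\Z$ and $R\ge v^*-L\sqrt D$ on $\Z^*$.
  Jensen's inequality and Lemma~\ref{lem:defect} give \eqref{eq:rate}.

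  Finally, $\Prob(C^N_0\in B)\to1$ and
  \[
    L\sqrt{N\Delta_N(X^N_0)}\le
    \beta\big\|\sqrt N(X^N_0-\bar x)\big\|_\infty+\gamma .
  \]
  The right side converges in law to $\beta\|G_0\|_\infty+\gamma$. The two
  tail bounds follow from \eqref{eq:rate} and the portmanteau theorem for
  closed half-lines.
\end{proof}

\subsection{Infinite horizon discounted reward}\label{sec:discount}

Fix $0\le\delta<1$ and assume the following.
\begin{itemize}
\item[(A6)] \textbf{Homogeneity.} The data do not depend on time; in
  particular $r_t=r$.
\item[(A7)] \textbf{Bounded reward.} $\sup|r|<\infty$.\footnote{Only the
  upper bound on $r$ is displayed in \cite{GG09}, but the argument there uses
  that $r$ is bounded.}
\end{itemize}
Define $V^N_{\delta,\Pi}$ and $V^{*N}_\delta$ as before, with the total
reward $\sum_{t\ge0}\delta^t r(X^N_t)$. Let $v^*_\delta(x)$ be the supremum,
over infinite action sequences, of the same sum along the mean field
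trajectory from $x$.

\begin{theorem}[Discounted case; Theorem 9 of \cite{GG09}]
  Assume (A1)--(A4), (A6) and (A7). Some sequence $a^*$ attains
  $v^*_\delta(\bar x)$ and, for any such sequence, almost surely,
  \[
    \lim_{N\to\infty}V^{*N}_\delta(X^N_0)
    =\lim_{N\to\infty}V^N_{\delta,a^*}(X^N_0)=v^*_\delta(\bar x).
  \]
  Moreover,
  $v^*_\delta(x)=r(x)+\delta\sup_{a\in\A}v^*_\delta(\Phi_a(x))$ for all $x$.
\end{theorem}

\begin{proof}
  Take $\Z=B\times(\PP\times\A)^{\mathbb N}$, which is compact for the
  product topology, and
  \[
    R(z)=\sum_{t\ge0}\delta^t r(x_t),\qquad
    D(z)=|x_0-\bar x|^2
    +\sum_{t\ge0}2^{-t-1}\big|m_{t+1}-m_tK(a_t,c_t)\big|^2 .
  \]
  Each term is continuous, and both series converge uniformly, by (A7) and
  because $\PP$ is bounded. So $R$ and $D$ are continuous. The compact set
  $\{D=0\}$ consists of the mean field trajectories from $\bar x$. Thus $a^*$
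  exists, and \eqref{eq:zero} holds with $v^*=v^*_\delta(\bar x)$. By
  \eqref{eq:var}, Lemma~\ref{lem:defect} holds with
  $\Delta_N(x)=|x-\bar x|^2+1/N$. The proof of Theorem~\ref{th:main} now
  applies word for word. The Bellman equation is obtained by separating the
  first action in the definition of $v^*_\delta$.
\end{proof}

\section{Application to the brokering problem}

In the grid model of \cite[Section~4]{GG09}, a particle is a task source or a
processor in one of $d$ clusters, and it switches on and off. The action is a
routing probability vector $(p_1,\dots,p_d)$, and $c_i$ is the rescaled
backlog of cluster $i$, whose processors have speed $\mu_i$. The data are
\[
  g_i(c,m,p)=\big(c_i-\mu_i\,m_{(i,\mathrm{on})}
  +p_i\,m_{(\mathrm{source},\mathrm{on})}\big)^+,
  \qquad r_t(m,c)=-\sum_{i=1}^d c_i ,
\]
and $K$ depends on time only. The map $g$ is Lipschitz but not
differentiable, a case for which \cite{GG09} gives a sketch of proof.
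Theorem~\ref{th:rate} covers it: started from $x\in\PP_N\times B$, the static
routing $a^*$ loses at most $2L(|x-\bar x|+\sqrt{T/N})$ against the best
adaptive broker, for every $N$.

\section{Conclusion and future work}

The convergence of the optimal reward rests on two facts: the reward is
continuous on a compact space of paths, and the expected defect is small
under every policy. The additive form of the reward plays no role, so
Theorem~\ref{th:main} holds for any continuous function $R$ of the path.

The method has limits. Under continuity alone it gives no value for
$\lambda$, hence no rate. It does not identify the Gaussian fluctuations of
the state \cite[Theorem~5]{GG09}, which we have neither used nor reproved. It
also does not apply to the long-run average reward, which is not continuous
for the product topology. It would be interesting to know which stability
assumptions give a penalty inequality that is uniform in the horizon.

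\end{document}
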